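\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hb}{\bar H}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\title{\Large\textbf{Exact simulation of SDEs with fractional noise\\ and distributional drift}}
\author{Claude}
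\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider SDEs in $\R^d$ driven by a fractional Brownian motion with arbitrary Hurst parameter $H$, whose drift is a distribution of Besov regularity $\gamma<0$. For $\gamma>1/2-1/(2H)$, we construct an algorithm that samples the solution at any $m$ times with exactly the right law: there is neither a discretisation error nor a taming error. The algorithm only needs approximate values of the mollified drift, and its expected cost is polynomial in $m$, in $d$ and in the norm of the drift. The threshold is sharp. For $\gamma\le 1/2-1/(2H)$, no algorithm based on finitely many such values approximates the law uniformly over a ball of drifts. The proofs rest on a splitting of the noise which makes the equation conditionally Markov, and on a representation of the transition densities by bounded weights on a random grid.
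\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classification:} 60H10, 65C30, 65C05, 60G22, 60H50.

\section{Introduction}

This paper deals with the simulation of the $d$-dimensional equation
\begin{equation}\label{eq:SDE}
X_t=x_0+\int_0^t b_s(X_s)\,ds+B_t,\qquad t\in[0,1],
\end{equation}
where $B$ is a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ and the $b_s$ are distributions, bounded in the Besov space $\mathcal B^\gamma_{\infty,\infty}$ for some $\gamma<0$. Catellier and Gubinelli \cite{CG} proved strong well-posedness for $\gamma>1-1/(2H)$. Weak solutions exist in the larger range
\[
\gamma>\gamma_*:=\frac12-\frac1{2H},
\]
by the works of Anzeletti, Richard and Tanr\'e \cite{ART} and of Galeati and Gerencs\'er \cite{GG}. Butkovsky and Mytnik \cite{BM} established uniqueness in law in this range for $H\le1/2$ and time-independent drifts. Extensions to time-dependent drifts and to some values $H>1/2$ are given in \cite{Lag,BLL}.

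The numerical methods available for \eqref{eq:SDE} are Euler schemes. For bounded or H\"older drifts, their strong rate was obtained by Butkovsky, Dareiotis and Gerencs\'er \cite{BDG}. For distributional drifts the Brownian case in dimension one is treated in \cite{DGI}, and the fractional case is due to Gouden\`ege, Haress and Richard \cite{GHR}. They mollify $b$ at a scale tied to the time-step and reach, up to an arbitrarily small loss, the strong order $1/(2(1-\gamma))$ when $1-1/(2H)<\gamma<0$. They also obtain a non-explicit order in a limit case $\gamma=1-1/(2H)$. Very recently, Butkovsky, Ling and Lucertini \cite{BLL} proved a weak rate for bounded drifts and $1/2<H<(1+\sqrt5)/4$. The orders in \cite{GHR,BLL} are low. For a Dirac drift, the bound of \cite{GHR} asks for about $\varepsilon^{-2(d+1)}$ steps to produce a single sample with accuracy $\varepsilon$. We know of no convergence rate for distributional drifts with $\gamma<1-1/(2H)$ and $H\neq1/2$. This leaves two basic questions. For which $\gamma$ can the law of the solution be simulated at all, and what is the price of accuracy?

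For Brownian SDEs, the bias can sometimes be removed altogether. Beskos and Roberts \cite{BR} gave an exact sampler in dimension one, which \'Etor\'e and Martinez \cite{EM} extended to equations with a local time term. Blanchet and Zhang \cite{BZ} treated multidimensional diffusions with regular coefficients, with an infinite expected running time. We refer to \cite{BJL,CCRZ} for recent progress. All these works concern Markov processes. For fractional equations with regular coefficients, Chen, Dong and Ni \cite{CDN} constructed approximations with a prescribed almost sure error $\varepsilon>0$.

\medskip

We answer both questions. First, for every $H\in(0,1)$, every $d\geq1$ and every $\gamma\in(\gamma_*,0)$, the vector $(X_{t_1},\dots,X_{t_m})$ can be sampled \emph{exactly} (Theorem~\ref{thm:main}). If $L$ bounds the norm of the drift, the expected number of operations is at most
\[
C\,d\,\big(m+(dL)^{1/\kappa}\big)^3,\qquad \kappa=1+\gamma H-\max(H,\tfrac12)>0,
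\]
where $C$ depends only on $H$ and $\gamma$. The drift enters only through finite-precision values of its Gaussian mollifications, which is the information that the tamed Euler scheme uses. For fixed $d$ and $L$, the expected number of these values is $O(m^{1-\kappa})$, so it grows more slowly than the number of output times. Expectations are therefore computed with accuracy $\varepsilon$ at cost $O(\varepsilon^{-2})$.

Second, the condition $\gamma>\gamma_*$ cannot be relaxed. For $\gamma\le\gamma_*$, the limit case included, the bias of any algorithm over a ball of drifts is bounded below by a fixed positive constant, however many values of the mollified drift it uses (Theorem~\ref{thm:lower}). There is thus no intermediate regime in which the law can be approximated but not sampled exactly.

\medskip

Our method uses neither Girsanov's theorem nor stochastic sewing. We split off from the fBm a sum of independent pieces, one for each time-step, and each piece carries a fixed fraction of the noise at all smaller scales. The rest of the noise contains all the memory. Once we condition on it, it only translates the drift in space, which does not change its norm, and the solution becomes a Markov chain. We then expand the transition density of this chain in powers of the drift. On the time grid of each term, a second Gaussian splitting mollifies every occurrence of the drift, without any error, at a scale set by the neighbouring grid points. If the gaps of the grid are drawn from a Dirichlet law of parameter $1-H+2\gamma H$, which is positive exactly when $\gamma>\gamma_*$, the result is a bounded unbiased estimator of the density. A Bernoulli factory turns this signed estimator into a rejection sampler.

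Several ingredients come from earlier work. Unbiased estimators on random grids were developed for Markov diffusions in \cite{BK,HTT}, and importance sampling of the grid is used in \cite{AK}. A related series drives an approximate rejection sampler for Brownian equations with bounded drift in \cite[Appendix F.2]{Score}. Bernoulli factories go back to \cite{KO,NP}, were applied to multidimensional diffusions in \cite{BZ}, and ours is a variant of Huber's \cite{Huber}. The second splitting is a many-point form of two-sided local nondeterminism \cite{Pitt}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:framework} contains the definitions and the main results. The sampler is built and analysed in Section~\ref{sec:sampler}, using a representation of the transition densities which is proven in Section~\ref{sec:reg}. The limit case is treated in Section~\ref{sec:limit}, and Section~\ref{sec:examples} gives examples. Appendix~\ref{app:gauss} contains the covariance estimates for the fBm and Appendix~\ref{app:coin} the Bernoulli factory.

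\section{Framework and results}\label{sec:framework}

\subsection{Notations and definitions}

We write $|\cdot|$ for Euclidean and Hermitian norms, and $y\cdot z=\sum_k y^kz^k$, without conjugation, for complex vectors. The components of $B$ are independent and $\var B^1_t=t^{2H}$. The Gaussian processes that serve as noises below all have independent and identically distributed components, and their covariance means that of one component. Inequalities between covariances are meant in the sense of quadratic forms. The constant $C$ may change from line to line.

\paragraph{Heat kernel and drifts.}
Let $g_\tau$ be the density of $\mathcal N(0,\tau I_d)$, let $g=g_1$, and let $G_\tau$ be the convolution with $g_\tau$. A \emph{drift} is a family $b=(b_t)_{t\in[0,1]}$ of $\R^d$-valued tempered distributions on $\R^d$ such that $(t,\tau,x)\mapsto G_\tau b_t(x)$ is Borel. For $\gamma<0$ we set
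\[
\|b\|_\gamma=\sup_{t\in[0,1]}\ \sup_{0<\tau\le1}\tau^{-\gamma/2}\|G_\tau b_t\|_\infty .
\]
By the heat semigroup characterisation of Besov spaces, this norm is equivalent to $\sup_t\|b_t\|_{\mathcal B^\gamma_{\infty,\infty}}$.

\begin{definition}
A drift is \emph{regular} if it is a bounded function, smooth in $x$, and each of its derivatives in $x$ is bounded on $[0,1]\times\R^d$. A sequence $(b^j)$ of regular drifts \emph{approximates} $b$ if $\sup_j\|b^j\|_\gamma<\infty$ and $G_\tau b^j_t(x)\to G_\tau b_t(x)$ for all $(t,\tau,x)$.
\end{definition}

For a regular drift, \eqref{eq:SDE} is solved path by path. If $\|b\|_\gamma<\infty$, then $b^j=G_{1/j}b$ approximates $b$, and $\|b^j\|_\gamma\le\|b\|_\gamma$.

\paragraph{Algorithms.}
We use the real-number model, as is usual in exact simulation. An \emph{operation} is an arithmetic operation, a comparison, an evaluation of an elementary function or of Euler's function $\Gamma$, or a draw of a scalar uniform, Gaussian or Gamma variable. The drift is accessed only as follows.

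\begin{definition}
A \emph{query} consists of $(t,\tau,x)\in[0,1]\times(0,1]\times\R^d$ and a tolerance $\varepsilon>0$. The answer is an arbitrary vector within distance $\varepsilon$ of $G_\tau b_t(x)$. An \emph{exact query} is the same with $\varepsilon=0$. Queries may depend on the earlier answers and on the random draws.
\end{definition}

\subsection{The law of the solution}

Except in Theorem~\ref{thm:lower} and Section~\ref{sec:limit}, we assume that
\begin{equation}\label{eq:H}
H\in(0,1),\qquad 0>\gamma>\gamma_*=\frac12-\frac1{2H}, \tag{H}
\end{equation}
and we set
\[
\Hb=\max(H,\tfrac12),\qquad \theta=1-H+2\gamma H,\qquad \kappa=1+\gamma H-\Hb .
\]
Then $0<\theta<1$ and $\frac12\min(H,1-H)<\kappa<\frac12$. The following statement defines the object to be simulated. It is proven in Section~\ref{sec:law}.

\begin{proposition}\label{prop:law}
Assume \eqref{eq:H}, and let $\|b\|_\gamma<\infty$ and $x_0\in\R^d$. There is a probability measure $\mathbf P^b$ on $\mathcal C([0,1],\R^d)$ such that, for every sequence $(b^j)$ that approximates $b$, the solution of \eqref{eq:SDE} with drift $b^j$ converges in law to $\mathbf P^b$.
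\end{proposition}

\begin{remark}
The weak solutions of \cite[Theorem 8.2]{GG} are constructed as limit points of solutions with mollified drift, so $\mathbf P^b$ is the law of a weak solution. Let $H\le1/2$ and let $b$ be time-independent. By \cite[Theorem 2.9]{BM}, there is a unique law of a weak solution such that $\|(X-B)_t-(X-B)_s\|_{L^p}\le C_p|t-s|^{(1+H)/2}$ for all $p\ge2$, and the solutions with drift $G_{1/j}b$ converge to it. This law is therefore $\mathbf P^b$. If moreover $\gamma>1-1/(2H)$, it is the law of the strong solution approximated in \cite{GHR}. Further cases of uniqueness are in \cite[Theorems 2.2 and 2.4]{Lag}. None of these identifications is used in our proofs.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and let $q\ge3$. There are a constant $C=C(H,\gamma,q)$ and an algorithm, whose inputs are $d\geq1$, $L>0$, $x_0\in\R^d$ and $0<t_1<\dots<t_m\le1$, with the following properties. Set
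\[
M=m+(dL)^{1/\kappa}.
\]
Let $b$ be any drift with $\|b\|_\gamma\le L$, and let the queries be answered in any way within their positive tolerances.
\begin{enumerate}[label=(\alph*)]
\item \underline{Exactness}: The algorithm stops almost surely, and its output has the law of $(X_{t_1},\dots,X_{t_m})$ under $\mathbf P^b$.
\item \underline{Evaluations of the drift}: The number $Q$ of queries satisfies
\[
\EE Q\le C\sqrt d\,L\,M^{1-\kappa}\qquad\text{and}\qquad \|Q\|_{L^q}\le CM .
\]
\item \underline{Total cost}: The number of operations has $L^{q/3}$ norm, and hence expectation, at most $C\,d\,M^3$.
\end{enumerate}
\end{theorem}

Averaging $\lceil\varepsilon^{-2}\rceil$ independent outputs gives the following consequence.

\begin{corollary}\label{cor:MC}
In the setting of Theorem~\ref{thm:main}, let $F$ be a Borel function such that $F(X_{t_1},\dots,X_{t_m})$ has variance at most $1$, and let $\varepsilon\in(0,1)$. Then $\EE F(X_{t_1},\dots,X_{t_m})$ has an unbiased estimator with root mean square error at most $\varepsilon$, which uses $\lceil\varepsilon^{-2}\rceil$ evaluations of $F$ and on average at most $CdM^3\varepsilon^{-2}$ queries and operations.
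\end{corollary}

The second theorem shows that \eqref{eq:H} is optimal. It only involves regular drifts, so it does not depend on a notion of solution.

\begin{theorem}\label{thm:lower}
Let $H\in(0,1)$, $d\ge1$, $\gamma\le\gamma_*$, $L>0$ and $x_0=0$. Let $\mathcal D$ be the set of regular drifts with $\|b\|_\gamma\le L$, restricted to time-independent ones if $d\ge2$. There is $\varepsilon_0=\varepsilon_0(H,d,L)>0$ with the following property. Consider any algorithm, with exact queries allowed, which for each $b\in\mathcal D$ stops almost surely and returns a number $\mathsf A\in[-1,1]$. Then
\[
\sup_{b\in\mathcal D}\big|\EE\,\mathsf A-\EE\sin(X^d_1)\big|\ge\varepsilon_0 ,
\]
where $X^d$ is the last component of the solution of \eqref{eq:SDE}.
\end{theorem}

Taking $\mathsf A=\sin(\widehat X^d)$ shows that no sampler $\widehat X$ is uniformly close in law to $X_1$ over $\mathcal D$.

\subsection{Discussion on the results}

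\paragraph{Comparison with the tamed Euler scheme.}
Inserting the strong order of \cite{GHR} in the multilevel method \cite{Giles} gives, for Lipschitz $F$, a cost of about $\varepsilon^{-2(1-\gamma)}$. Table~\ref{tab} compares this with the present results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textit{Drift} & $\gamma\le\gamma_*$ & $\gamma_*<\gamma<1-\frac1{2H}$ & $1-\frac1{2H}<\gamma<0$\\ \hline
\textit{One sample, from \cite{GHR}} & -- & -- & $\varepsilon^{-2(1-\gamma)}$\\
\textit{One sample, here} & impossible & $O(1)$, exact & $O(1)$, exact\\ \hline
\textit{Expectation, from \cite{GHR}} & -- & -- & $\varepsilon^{-2(1-\gamma)}$\\
\textit{Expectation, here} & impossible & $\varepsilon^{-2}$ & $\varepsilon^{-2}$\\ \hline
\end{tabular}
\caption{Cost of accuracy $\varepsilon$ at time $1$ for $H<1/2$. Arbitrarily small losses in the exponents from \cite{GHR} are ignored. The value $\gamma=1-1/(2H)$ plays no special role in Theorem~\ref{thm:main}.}
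\label{tab}
\end{table}

\paragraph{Scope.}
Theorem~\ref{thm:main} samples the law of $X$. Unlike a strong scheme, it does not follow a prescribed path of $B$, and below the Catellier--Gubinelli threshold the solution need not be a function of that path \cite{HR}. The cubic power in (c) is the cost of a Cholesky factorisation, that is, of the standard way to sample a Gaussian process on an irregular grid. We have not optimised the constants, and we make no claim on practical running times. Theorem~\ref{thm:lower} is a statement on balls, and it does not exclude that particular drifts of lower regularity can be simulated. In dimension one, its proof uses time-dependent drifts.

\section{Construction and cost of the sampler}\label{sec:sampler}

In this section we prove Proposition~\ref{prop:law} and Theorem~\ref{thm:main}. We use three auxiliary results, Lemma~\ref{lem:split}, Proposition~\ref{prop:step} and Lemma~\ref{lem:coin}. They are proven in Appendix~\ref{app:gauss}, Section~\ref{sec:reg} and Appendix~\ref{app:coin} respectively.

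\subsection{Splitting of the noise}

Let $\widetilde B$ be an fBm and $Z$ an independent standard Gaussian vector. For $\sigma\in(0,1]$, set
\[
N^\sigma_s=\widetilde B_s-s\widetilde B_1+\sigma sZ,\qquad s\in[0,1].
\]
Consider a partition $0=r_0<\dots<r_K=1$ and a constant $c_0\in(0,1]$, and put
\[
h_k=r_k-r_{k-1},\qquad \ell_k=c_0h_k^H,\qquad \sigma_k=h_k^{\Hb-H}.
\]
Let $N^{(1)},\dots,N^{(K)}$ be independent, with $N^{(k)}$ distributed as $N^{\sigma_k}$ and extended by $0$ for $s<0$ and by $N^{(k)}_1$ for $s>1$. Define
\[
\Xi_t=\sum_{k=1}^K\ell_k\,N^{(k)}_{(t-r_{k-1})/h_k}.
\]

\begin{lemma}\label{lem:split}
One can choose $c_0$, depending only on $H$, so that $\cov\Xi\le\frac12\cov B$ for every partition.
\end{lemma}

The factor $\sigma_k$ is needed when $H<1/2$, since independent increments of size $h_k^H$ would add up to much more than $B_1$.

By the lemma, there is a centred Gaussian process $\Psi$, independent of the $N^{(k)}$, with covariance $\cov B-\cov\Xi$. We may therefore realise the fBm as
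\[
B=\Psi+\Xi .
\]
The covariance of $\Psi$ is a sum of $K+1$ elementary functions, and it is nondegenerate at distinct positive times. The increments of $\Psi$ have smaller variance than those of $B$, so we can take $\Psi$ continuous.

\subsection{The one-step density}

Given $\Psi$ and after rescaling, each time-step of \eqref{eq:SDE} will take the form
\begin{equation}\label{eq:cell}
Y_s=\int_0^sf_r(Y_r)\,dr+N^\sigma_s,\qquad s\in[0,1].
\end{equation}

\begin{proposition}\label{prop:step}
Assume \eqref{eq:H}. There is $C_0=C_0(H,\gamma)$ such that the following holds for $\sigma\in(0,1]$ and $0<\eta\le1/(4d)$. For $z\in\R^d$ and $n\ge1$, one can draw in $O(dn^3)$ operations random points $(s_i,\tau_i,x_i)\in(0,1)\times(0,1]\times\R^d$, $1\le i\le n$, and a random real $n$-linear form $\WW_n$ on $(\R^d)^n$. The form can be evaluated in $O(dn)$ operations and satisfies
\begin{equation}\label{eq:Wbound}
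|\WW_n(y_1,\dots,y_n)|\le n^{-\kappa n}\,e^{\eta|z|^2}\prod_{i=1}^n\frac{C_0\,|y_i|}{\sigma\sqrt\eta\ \tau_i^{\gamma/2}} .
\end{equation}
For a drift $f$ with $\|f\|_\gamma<\infty$, set
\[
W_n=\WW_n\big(G_{\tau_1}f_{s_1}(x_1),\dots,G_{\tau_n}f_{s_n}(x_n)\big),\qquad w^{f,\sigma}(z)=1+\sum_{n\ge1}\EE W_n .
\]
Then $w^{f,\sigma}$ does not depend on $\eta$, and:
\begin{enumerate}[label=(\roman*)]
\item $g\,w^{f,\sigma}$ is a probability density. If $f$ is regular, it is the density of $Y_1/\sigma$.
\item If $(f^j)$ approximates $f$, then $w^{f^j,\sigma}\to w^{f,\sigma}$ pointwise.
\item If $C_0\|f\|_\gamma\le\sigma\eta/8$, then $w^{f,\sigma}(z)\ge\frac16e^{-\eta|z|^2}$ for almost every $z$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:law}}\label{sec:law}

Fix a partition and a path of $\Psi$. For $u\in\R^d$ and $1\le k\le K$, define the drift
\[
f^{k,u}_s(y)=h_k\ell_k^{-1}\,b_t(u+\Psi_t+\ell_ky),\qquad t=r_{k-1}+h_ks .
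\]
It satisfies
\begin{equation}\label{eq:rescale}
G_\tau f^{k,u}_s(y)=h_k\ell_k^{-1}\,G_{\ell_k^2\tau}b_t(u+\Psi_t+\ell_ky),\qquad
\|f^{k,u}\|_\gamma\le h_k\ell_k^{\gamma-1}\|b\|_\gamma=c_0^{\gamma-1}\sigma_kh_k^\kappa\,\|b\|_\gamma .
\end{equation}
This bound depends neither on $u$ nor on $\Psi$. Conditionally on $\Psi$, define a Markov chain by $U_0=x_0$ and
\begin{equation}\label{eq:chain}
U_k=U_{k-1}+\ell_k\sigma_k\,z_k,\qquad\text{where, given the past, $z_k$ has density } g\,w^{f,\sigma_k}\text{ with } f=f^{k,U_{k-1}} .
\end{equation}

Suppose first that $b$ is regular, and let $u=(X-\Psi)_{r_{k-1}}$. The process $Y_s=\ell_k^{-1}\big((X-\Psi)_{r_{k-1}+h_ks}-u\big)$ solves \eqref{eq:cell} with drift $f^{k,u}$ and noise $N^{(k)}$. This noise is independent of $\Psi$ and of $N^{(1)},\dots,N^{(k-1)}$, which determine $X$ up to time $r_{k-1}$. By Proposition~\ref{prop:step}(i),
\begin{equation}\label{eq:identity}
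(X_{r_k})_{k\le K}\ \overset{\text{law}}{=}\ (U_k+\Psi_{r_k})_{k\le K}.
\end{equation}

Now let $(b^j)$ approximate a general $b$, and let $X^j$ be the corresponding solutions. By \eqref{eq:rescale} and Proposition~\ref{prop:step}(ii), the conditional density of $(z_1,\dots,z_K)$ given $\Psi$ for the drift $b^j$ converges pointwise to the one for $b$. By Scheff\'e's lemma, $(X^j_{r_k})_k$ converges in total variation to the right-hand side of \eqref{eq:identity}. The partition is arbitrary, so the finite-dimensional laws converge, and their limits depend only on $b$ and $x_0$.

For tightness, let $s<t$ and choose a partition with $r_{k-1}=s$ and $r_k=t$. Then $X^j_t-X^j_s$ has the law of $\Psi_t-\Psi_s+c_0(t-s)^{\Hb}z_k$. By \eqref{eq:Wbound} and \eqref{eq:rescale}, the density of $z_k$ is at most $Ce^{|z|^2/4}g(z)$, with $C$ independent of $j,s,t$. Hence $\|X^j_t-X^j_s\|_{L^p}\le C_p(t-s)^H$ for all $p$, and Kolmogorov's criterion applies. This proves the proposition. It also shows that \eqref{eq:identity} holds under $\mathbf P^b$ whenever $\|b\|_\gamma<\infty$. \qed

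\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:identity}, it is enough to simulate the chain \eqref{eq:chain} together with the values $\Psi_{r_k}$. We first argue as if the whole path $\Psi$ had been drawn in advance, and we remove this assumption at the end. Since the weights $W_n$ are signed, we need the following Bernoulli factory.

\begin{lemma}\label{lem:coin}
Let $\mu_-\in(0,1/4]$ be known, and suppose that one can draw independent tosses with values $\pm1$ and unknown mean $\mu\ge\mu_-$. There is a procedure which reads $\mathsf T$ tosses one after the other, uses $O(\mathsf T)$ further operations, and accepts with probability exactly $\mu$. For some absolute constants $C,c>0$,
\[
\PP(\mathsf T>j)\le C\exp\big(-c\,\mu_-^2\sqrt j\,\big),\qquad j\ge0 .
\]
\end{lemma}

\paragraph{Choice of the partition.}
Set $\eta=1/(36qd)$ and define $h_*$ by $C_0c_0^{\gamma-1}Lh_*^\kappa=\eta/8$. Take the partition formed by $t_1,\dots,t_m$ and the multiples of $1/\lceil1/h_*\rceil$. Then $h_k\le h_*$ and $K\le CM$. Put
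\[
\lambda_k=c_0^{\gamma-1}\sigma_kh_k^\kappa L,\qquad \epsilon_k=\frac{C_0\lambda_k}{\sigma_k\sqrt\eta}\le\frac18 .
\]
Fix $k$, condition on $\Psi$ and on the first $k-1$ steps, and write $f=f^{k,U_{k-1}}$ and $w=w^{f,\sigma_k}$. By \eqref{eq:rescale}, $\|f\|_\gamma\le\lambda_k$, and Proposition~\ref{prop:step}(iii) applies.

\paragraph{One toss.}
Let $z\in\R^d$. Draw an integer $n$ with probabilities $p_n=\epsilon_k^n$ for $n\ge1$ and $p_0=1-\sum_{n\ge1}p_n\ge1/2$. Set $W_0=1$ and
\[
\widehat W=\frac{e^{-\eta|z|^2}}{2p_n}\,W_n .
\]
By \eqref{eq:Wbound}, $|\widehat W|\le1$. The toss is the sign of $\widehat W-\Upsilon$, where $\Upsilon$ is independent and uniform on $[-1,1]$. Its mean is
\[
\mu(z)=\EE\widehat W=\tfrac12e^{-\eta|z|^2}w(z)\ \ge\ \mu_-(z):=\tfrac1{12}e^{-2\eta|z|^2}\qquad\text{for a.e. }z.
\]

This sign can be found with inexact queries. If $n=0$, no query is needed. If $n\ge1$, then $\widehat W$ is an $n$-linear form in the vectors $y_i=G_{\tau_i}f_{s_i}(x_i)$. This form is bounded by $\frac12\prod_i|y_i|/(\lambda_k\tau_i^{\gamma/2})$, and $|y_i|\le\lambda_k\tau_i^{\gamma/2}$. In round $r=1,2,\dots$, use \eqref{eq:rescale} and $n$ queries to compute each $y_i$ within $2^{-r}\lambda_k\tau_i^{\gamma/2}/n$. This gives $\widehat W$ within $\frac12\big((1+2^{-r}/n)^n-1\big)\le2^{-r}$. Stop as soon as the computed value differs from $\Upsilon$ by more than $2^{-r}$. The sign is then the correct one, whatever the answers were. The number of rounds is at most
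\[
R=\min\{r\ge1:\ |\widehat W-\Upsilon|>2^{1-r}\},\qquad\text{and}\qquad \PP(R>r\mid n,\widehat W)\le2^{1-r}.
\]
We call $\mathsf c=(n+1)R$ the size of the toss. A toss reads $n$ values of $\Psi$, and it uses at most $nR$ queries and $O(d\,\mathsf c^3)$ operations. Moreover $\|\mathsf c\|_{L^q}\le C$ and $\EE[nR]\le C\epsilon_k$.

\paragraph{One step.}
A trial consists in drawing $z$ from $\mathcal N(0,(1-2\eta)^{-1}I_d)$ and applying Lemma~\ref{lem:coin}, with $\mu_-=\mu_-(z)$, to independent tosses at $z$. The density of $z$ times the acceptance probability is
\[
(1-2\eta)^{d/2}e^{\eta|z|^2}g(z)\,\mu(z)=\tfrac12(1-2\eta)^{d/2}\,g(z)w(z).
\]
A trial is thus accepted with probability $\frac12(1-2\eta)^{d/2}\ge1/4$. We repeat independent trials and let $z_k$ be the first accepted value. It has density $gw$, as required in \eqref{eq:chain}. The algorithm performs the $K$ steps and returns $U_k+\Psi_{r_k}$ for those $r_k$ that belong to $\{t_1,\dots,t_m\}$. This gives (a).

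\paragraph{Number of queries.}
If $\xi_1,\xi_2,\dots$ are nonnegative and identically distributed, and $\{\mathsf T\ge j\}$ is independent of $\xi_j$ for each $j$, then Minkowski's inequality gives, for $p\geq1$,
\begin{equation}\label{eq:wald}
\Big\|\sum_{j\le\mathsf T}\xi_j\Big\|_{L^p}\le\|\xi_1\|_{L^p}\sum_{j\ge1}\PP(\mathsf T\ge j)^{1/p}.
\end{equation}
By \eqref{eq:wald} and Lemma~\ref{lem:coin}, the total size of the tosses of one trial has, given $z$, an $L^q$ norm at most $C\mu_-(z)^{-4}\le Ce^{8\eta|z|^2}$. By the choice of $\eta$,
\[
\EE e^{8q\eta|z|^2}=\Big(1-\frac{16q\eta}{1-2\eta}\Big)^{-d/2}\le\Big(1-\frac1{2d}\Big)^{-d/2}\le\sqrt2 .
\]
Applying \eqref{eq:wald} again, to the geometric number of trials, we see that the total size of the tosses of step $k$ has $L^q$ norm at most $C$. This holds conditionally on $\Psi$ and the past, hence also unconditionally. The sum $\mathsf N$ of the sizes of all tosses therefore satisfies
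\[
\max(K,Q)\le\mathsf N,\qquad \|\mathsf N\|_{L^q}\le CK\le CM .
\]
The same argument with $p=1$, and with $nR$ in place of $\mathsf c$, shows that step $k$ makes on average at most $C\epsilon_k\le C\sqrt d\,Lh_k^\kappa$ queries. Since $\sum_kh_k^\kappa\le K^{1-\kappa}$, we obtain (b).

\paragraph{Sampling of $\Psi$ and conclusion.}
The algorithm reads $\Psi$ at no more than $\mathsf N+K\le2\mathsf N$ times. The tosses do not depend on the errors in the answers. So, for a given $b$, each new time is a function of the values of $\Psi$ already read and of random draws that are independent of $\Psi$. By induction, the conditional law of $\Psi$ given these values and draws is the usual Gaussian conditional law given its values at the times already visited. We may thus draw each value from this law when it is first needed, and the joint law of everything above is unchanged. All values are kept, including those read during rejected trials.

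The covariances and the successive updates of the Cholesky factor take $O(\mathsf N^3)$ operations, and the draws take $O(d\,\mathsf N^2)$. The tosses take $O(d\sum\mathsf c^3)=O(d\,\mathsf N^3)$. This proves (c). \qed

\section{Regularisation effect of the noise on a random grid}\label{sec:reg}

In Sections~\ref{sec:gaussian} and \ref{sec:expansion}, the exponent $\gamma$ plays no role, and $N$ stands either for $N^\sigma$ or for $B$. In the second case, which is needed in Section~\ref{sec:limit}, we set $\sigma=1$.

\subsection{Gaussian estimates}\label{sec:gaussian}

Let $\Delta_n=\{s:0<s_1<\dots<s_n<1\}$. For $s\in\Delta_n$, set $s_0=0$, $s_{n+1}=1$ and
\[
\delta_i=s_{i+1}-s_i\quad(0\le i\le n),\qquad \rho_i=\min(\delta_{i-1},\delta_i)\quad(1\le i\le n).
\]
Let $\phi_i$ be the ramp that equals $0$ before $s_i$, equals $1$ after $s_{i+1}$, and is affine in between. Let $\Sigma$ be the covariance matrix of $(N_{s_1},\dots,N_{s_{n+1}})$. We denote by $\|\phi\|_N$ the Cameron--Martin norm for one component of $N$. It is the smallest constant such that
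\[
\Big(\sum_ju_j\phi(r_j)\Big)^2\le\|\phi\|_N^2\sum_{j,l}u_ju_l\cov(N_{r_j},N_{r_l})
\]
for all finite families of reals $u_j$ and times $r_j$. The next lemma is proven in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
There are $c_1\in(0,1]$ and $C_1$, depending only on $H$, such that, with $\tau_i=c_1\rho_i^{2H}$ and $\Lambda_n=C_1\sigma^{-1}n^{\Hb-H}$:
\begin{enumerate}[label=(\roman*)]
\item $\big\|\sum_{i=1}^na_i\delta_i^H\phi_i\big\|_N\le\Lambda_n|a|$ for all $a\in\R^n$. This remains true if $s_{n+1}$ is any point of $(s_n,1]$.
\item $\Sigma\ge2\diag(\tau_1,\dots,\tau_n,0)$.
\end{enumerate}
\end{lemma}

Since $\Sigma_{n+1,n+1}=\sigma^2$, part (ii) implies that $\Sigma$ is positive definite. We can thus write
\[
\Sigma-\diag(\tau_1,\dots,\tau_n,0)=AA^\top\ge\tfrac12\Sigma ,
\]
where $A$ is upper triangular and invertible, with last row $(0,\dots,0,\sigma)$. Let $v_i=A^{-1}(\phi_i(s_j))_{1\le j\le n+1}$. For $\zeta,\zeta'\in(\R^d)^{n+1}$, define
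\begin{equation}\label{eq:xD}
x_j=\sum_{l=1}^{n+1}A_{jl}\,\zeta_l\in\R^d,\qquad D_i=\sum_{l=1}^{n+1}v_i(l)\,(\zeta_l+\ii\zeta'_l)\in\mathbb C^d .
\end{equation}
In particular $x_{n+1}=\sigma\zeta_{n+1}$.

If $\phi=\sum_ia_i\delta_i^H\phi_i$ and $e=(\phi(s_j))_j$, then
\[
\Big|\sum_ia_i\delta_i^Hv_i\Big|^2=e^\top(AA^\top)^{-1}e\le2\,e^\top\Sigma^{-1}e\le2\|\phi\|_N^2\le2\Lambda_n^2|a|^2 .
\]
A matrix and its transpose have the same norm, so $\sum_i\delta_i^{2H}|D_i|^2\le2\Lambda_n^2r^2$, where $r^2=|\zeta|^2+|\zeta'|^2$. The arithmetic-geometric mean inequality gives $\prod_i\delta_i^H|D_i|\le\Lambda_n^n(2r^2/n)^{n/2}$. As $2\eta r^2/n\le e^{2\eta r^2/n}$, we get for every $\eta>0$
\begin{equation}\label{eq:Dbound}
\prod_{i=1}^n|D_i|\le\Big(\frac{\Lambda_n}{\sqrt\eta}\Big)^n\,e^{\eta(|\zeta|^2+|\zeta'|^2)}\prod_{i=1}^n\delta_i^{-H}.
\end{equation}

We also use Gaussian integration by parts in the following form. Let $\zeta,\zeta'$ be independent standard Gaussian vectors in a Euclidean space, and let $\Phi$ be smooth and bounded with bounded derivatives. For any directions $w_1,\dots,w_n$,
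\begin{equation}\label{eq:ibp}
\EE\big[\partial_{w_1}\cdots\partial_{w_n}\Phi(\zeta)\big]=\EE\Big[\Phi(\zeta)\prod_{i=1}^nw_i\cdot(\zeta+\ii\zeta')\Big].
\end{equation}
This follows by differentiating $\EE\Phi(\zeta+w)=\EE[\Phi(\zeta)e^{w\cdot\zeta-|w|^2/2}]=\EE[\Phi(\zeta)e^{w\cdot(\zeta+\ii\zeta')}]$ at $w=0$.

\subsection{Expansion in powers of the drift}\label{sec:expansion}

Let $f$ be a regular drift, let $Y$ solve \eqref{eq:cell} with noise $N$, and let $F\in\mathcal C_b^\infty(\R^d)$. Define the random operators $\LL_s=f_s(y+N_s)\cdot\nabla_y$, and set
\[
T_n(s)=\EE\Big[\big(\LL_{s_1}\cdots\LL_{s_n}F(\cdot+N_1)\big)(0)\Big],\qquad s\in\Delta_n .
\]

\begin{lemma}\label{lem:expansion}
With $\zeta,\zeta'$ independent and standard Gaussian in \eqref{eq:xD}, we have
\begin{align}
T_n(s)&=\EE\Big[F(\sigma\zeta_{n+1})\prod_{i=1}^nG_{\tau_i}f_{s_i}(x_i)\cdot D_i\Big],\label{eq:Tn}\\
|T_n(s)|&\le2\|F\|_\infty\,(4\sqrt d\,\Lambda_n)^n\prod_{i=1}^n\delta_i^{-H}\|G_{\tau_i}f_{s_i}\|_\infty ,\label{eq:Tbound}\\
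\EE F(Y_1)&=\EE F(N_1)+\sum_{n\ge1}\int_{\Delta_n}T_n(s)\,ds .\label{eq:series}
\end{align}
\end{lemma}

\begin{proof}
For $k\in\{1,\dots,d\}^n$, consider on $(\R^d)^{n+1}$ the function $\Phi_k(x)=F(x_{n+1})\prod_{i\le n}f^{k_i}_{s_i}(x_i)$, where upper indices denote components. Let $\partial_i^{l}=\sum_{j>i}\partial/\partial x_j^{l}$. The gradient in $\LL_{s_i}$ acts exactly on the factors attached to later times. Hence
\[
T_n(s)=\sum_k\EE\big[(\partial_1^{k_1}\cdots\partial_n^{k_n}\Phi_k)(N_{s_1},\dots,N_{s_{n+1}})\big].
\]
The vector $(N_{s_j})_j$ has the law of $(x_j)_j$ plus an independent centred Gaussian vector with covariance $\diag(\tau_1,\dots,\tau_n,0)$. Averaging over the latter commutes with the derivatives and replaces each $f_{s_i}$ by $G_{\tau_i}f_{s_i}$. Since $(Av_i)_j=\mathbf 1_{j>i}$, the operator $\partial_i^l$ is the derivative in the direction $v_i$ with respect to the $l$-th components of $\zeta$. So \eqref{eq:ibp} gives \eqref{eq:Tn}. For \eqref{eq:Tbound}, use \eqref{eq:Dbound} with $\eta=1/(4d)$, and note that $\EE e^{\eta|\zeta_l|^2}=(1-2\eta)^{-d/2}\le\sqrt2$.

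We turn to \eqref{eq:series}. Let $V_t(y)=F(Y^{t,y}_1)$, where $Y^{t,y}_s=y+N_s+\int_t^sf_r(Y_r^{t,y})\,dr$ for $s\ge t$. The function $V_t$ is smooth, and each of its derivatives is bounded by a deterministic constant. The backward transport equation of the ODE $\dot y=f_s(y+N_s)$ reads
\[
V_t(y)=F(y+N_1)+\int_t^1\LL_sV_s(y)\,ds .
\]
We iterate this identity and use $F(Y_1)=V_0(0)$. The remainder after $n$ terms in \eqref{eq:series} is
\[
\int_{0<s_1<\dots<s_{n+1}<1}\EE\big[(\LL_{s_1}\cdots\LL_{s_n}\Theta)(0)\big]\,ds,\qquad \Theta=\LL_{s_{n+1}}V_{s_{n+1}} .
\]
Here $\Theta$ is bounded by a constant that does not depend on $n$, and $\Theta(y)$ is a function of the path $(y+N_r)_{r\ge s_{n+1}}$.

Adding a multiple of $\phi_i$ to a component of $N$ leaves $N_{s_1},\dots,N_{s_i}$ unchanged and translates the path after $s_{i+1}$. So $(\LL_{s_1}\cdots\LL_{s_n}\Theta)(0)$ is the sum over $k$ of the $n$-th derivatives of $\Theta(0)\prod_if^{k_i}_{s_i}(N_{s_i})$, the $i$-th derivative being taken along $\phi_i$ in the component $k_i$. Choose an orthonormal basis $(e_l)$ of the span of $\phi_1,\dots,\phi_n$ in the Cameron--Martin space, and write $N=N^\perp+\sum_le_l\zeta_l$, with $\zeta$ standard Gaussian and independent of $N^\perp$. Given $N^\perp$, apply \eqref{eq:ibp}. The bound \eqref{eq:Dbound} also holds with the coordinates of $\phi_i$ in this basis in place of $v_i$, by Lemma~\ref{lem:gauss}(i). The integrand is therefore at most $C^n\Lambda_n^n\prod_{i=1}^n\delta_i^{-H}$, where $C$ depends on $f$, $F$ and $d$. By Dirichlet's formula and Stirling's formula, the remainder is at most
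\[
C^n\Lambda_n^n\,\frac{\Gamma(1-H)^n}{\Gamma(n(1-H)+2)}\le (C/\sigma)^n\,n^{-(1-\Hb)n},
\]
which tends to $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\paragraph{Definition of the weights.}
Take $N=N^\sigma$. Draw $(\delta_0,\dots,\delta_n)$ by normalising $n+1$ independent Gamma variables of shape $\theta$. The resulting $s\in\Delta_n$ has the Dirichlet density
\[
\pi_n(s)=\frac{\Gamma((n+1)\theta)}{\Gamma(\theta)^{n+1}}\prod_{i=0}^n\delta_i^{\theta-1}.
\]
Set $\zeta_{n+1}=z$, and draw the $2n+1$ vectors $\zeta_1,\dots,\zeta_n,\zeta'_1,\dots,\zeta'_{n+1}$ independently from $\mathcal N(0,(1-2\eta)^{-1}I_d)$. The density of the standard Gaussian law with respect to their joint law is
\[
J=(1-2\eta)^{-d(2n+1)/2}\,e^{-\eta(|\zeta|^2+|\zeta'|^2-|z|^2)}\le2^{n+1}e^{-\eta(|\zeta|^2+|\zeta'|^2-|z|^2)} .
\]
With $\tau_i$, $x_i$ and $D_i$ as in Section~\ref{sec:gaussian}, define
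\[
\WW_n(y_1,\dots,y_n)=\frac{J}{\pi_n(s)}\ \mathrm{Re}\prod_{i=1}^ny_i\cdot D_i .
\]
The operation counts follow from those of Cholesky factorisation and back substitution. Since $J$ is a likelihood ratio, $\EE W_n$ does not depend on $\eta$.

\paragraph{Proof of \eqref{eq:Wbound}.}
Put $u_i=n\delta_i$, so that $\sum_{i=0}^nu_i=n$. We have $n\rho_i\ge(u_{i-1}\wedge1)(u_i\wedge1)$ and $u_i\wedge1\ge u_ie^{-u_i}$. Since $2\gamma H-H=\theta-1\in(-1,0)$,
\[
\prod_{i=1}^n\rho_i^{\gamma H}\delta_i^{-H}\le n^{(H-\gamma H)n}\prod_{i=0}^n(u_i\wedge1)^{\theta-1}\le e^n\,n^{(H-\gamma H)n}\prod_{i=0}^nu_i^{\theta-1}.
\]
On the other hand, $\Gamma((n+1)\theta)\ge C^{-n}n^{\theta n}$, so that $\pi_n(s)\ge C^{-n}n^n\prod_{i=0}^nu_i^{\theta-1}$. Therefore
\[
\frac1{\pi_n(s)}\prod_{i=1}^n\tau_i^{\gamma/2}\delta_i^{-H}\le C^n\,n^{-(1+\gamma H-H)n},
\]
with $C=C(H,\gamma)$. We combine this with \eqref{eq:Dbound} and the bound on $J$. As $\Lambda_n=C_1\sigma^{-1}n^{\Hb-H}$, the total power of $n$ is $-\kappa n$, and \eqref{eq:Wbound} follows.

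\paragraph{Proof of (i) and (ii).}
By \eqref{eq:Wbound},
\begin{equation}\label{eq:dom}
|W_n|\le n^{-\kappa n}\Big(\frac{C_0\|f\|_\gamma}{\sigma\sqrt\eta}\Big)^ne^{\eta|z|^2}.
\end{equation}
This bound is summable in $n$ and integrable against $g$. Let $f$ be regular and let $F\in\mathcal C_b^\infty(\R^d)$ be real. Conditioning on $\zeta_{n+1}$ in \eqref{eq:Tn} gives $\int_{\Delta_n}T_n(s)\,ds=\int F(\sigma z)\,g(z)\,\EE W_n\,dz$. By \eqref{eq:series}, $g\,w^{f,\sigma}$ is then the density of $Y_1/\sigma$.

If $(f^j)$ approximates $f$, the weights $W_n$ for $f^j$ converge to those for $f$, for every value of the random draws. By \eqref{eq:dom} and dominated convergence, $g\,w^{f^j,\sigma}\to g\,w^{f,\sigma}$ pointwise and in $L^1(\R^d)$. This proves (ii) and the rest of (i).

\paragraph{Proof of (iii).}
By (ii) with $f^j=G_{1/j}f$, we may assume that $f$ is regular. In the definition of $N^\sigma$, write $Z=\sqrt{1-\eta}\,Z_1+\sqrt\eta\,Z_2$, with $Z_1,Z_2$ independent and standard Gaussian. Given $Z_1$, the process $\widetilde Y_s=Y_s-\sigma\sqrt{1-\eta}\,sZ_1$ solves \eqref{eq:cell} with $\sigma\sqrt\eta$ in place of $\sigma$, and with a translated drift of the same norm. By (i) and \eqref{eq:dom}, the conditional density of $\widetilde Y_1/(\sigma\sqrt\eta)$ at a point $u$ with $|u|^2\le2d$ is at least
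\[
g(u)\Big(1-e^{\eta|u|^2}\sum_{n\ge1}8^{-n}\Big)\ge\tfrac12g(u).
\]
Since $Y_1/\sigma=\sqrt{1-\eta}\,Z_1+\widetilde Y_1/\sigma$, we obtain for almost every $z$
\[
g(z)w^{f,\sigma}(z)\ge\frac12\int_{|u|^2\le2d}g(u)\,g_{1-\eta}(z-\sqrt\eta\,u)\,du\ge\frac14\,(2\pi)^{-d/2}\exp\Big(-\frac{|z|^2+2\eta d}{2(1-\eta)}\Big).
\]
For the last inequality, we averaged over $\pm u$ to discard the term in $z\cdot u$, and used that $\{|u|^2\le2d\}$ has Gaussian measure at least $1/2$. Finally, $\frac1{2(1-\eta)}\le\frac12+\eta$, $\frac{\eta d}{1-\eta}\le\frac13$ and $\frac14e^{-1/3}\ge\frac16$. \qed

\section{The limit case: proof of Theorem~\ref{thm:lower}}\label{sec:limit}

We use oscillating drifts which tend to zero as distributions, but whose second-order term in \eqref{eq:series} does not. For $H=1/2$, this is the resonance that makes it necessary to enhance drifts of regularity below $-1/2$, see \cite{DD,CC}. In this section $N=B$ and $F(x)=\sin x^d$, and constants depend only on $H$ and $d$.

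Set $a=-\gamma_*H=(1-H)/2$. For an integer $\omega\ge1$, let $h=\omega^{-1/H}$ and
\[
b^\omega_t(x)=h^{-a}\,\mathrm{Re}\big(\mathbf v\,e^{\ii(\omega x^1+\varpi t/h)}\big),\qquad
(\mathbf v,\varpi)=\begin{cases}\big((1,0,\dots,0,\ii),\,0\big)&\text{if }d\ge2,\\ (1,1)&\text{if }d=1.\end{cases}
\]
Then
\begin{equation}\label{eq:bomega}
\|G_\tau b^\omega_t\|_\infty\le\omega^{-\gamma_*}e^{-\omega^2\tau/2},\qquad\text{hence}\qquad\|b^\omega\|_\gamma\le\|b^\omega\|_{\gamma_*}\le C .
\end{equation}
For a regular drift $b$, write $\mathcal E(b)=\EE\sin(X^d_1)$.

\begin{lemma}\label{lem:resonance}
There are $c_2,\lambda_0,C>0$ such that, for $0<\lambda\le\lambda_0$ and any regular drift $\xi$ with $\|\xi\|_\infty\le\lambda^3$,
\[
|\mathcal E(\xi)|\le C\lambda^3,\qquad|\mathcal E(\xi+\lambda b^\omega)+c_2\lambda^2|\le C\lambda^3+o(1),
\]
where $o(1)$ tends to $0$ as $\omega\to\infty$, uniformly in $\xi$.
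\end{lemma}

\begin{proof}
Let $\mathcal T_n(f^1,\dots,f^n)$ be the integral of $T_n$ over $\Delta_n$ when the drift $f^i$ is used at time $s_i$. This is an $n$-linear form, and \eqref{eq:Tbound} applies to its integrand.

\smallskip
\emph{A uniform bound.} Suppose that each $f^i$ is either $b^\omega$ or a regular drift bounded by $1$. We show that $|\mathcal T_n|\le C^n$. By \eqref{eq:bomega}, $\|G_{\tau_i}f^i_{s_i}\|_\infty\le\rho_i^{-a}\chi(\rho_i)$, where
\[
\chi(\rho)=\rho^a+(\rho/h)^a\,e^{-c_1(\rho/h)^{2H}/2}.
\]
Uniformly in $h$, we have $\chi\le C$ on $(0,1]$ and $\int_0^1\chi(\rho)^2\,d\rho/\rho\le C$. Each $\rho_i$ equals $\delta_{i-1}$ or $\delta_i$. So the product in \eqref{eq:Tbound} is at most a sum of $2^n$ terms of the form
\[
\prod_{i=0}^n\delta_i^{-H-ae_i}\chi(\delta_i)^{e_i},\qquad e_i\in\{0,1,2\},\quad\sum_{i=0}^ne_i=n .
\]
Split $\Delta_n$ according to the index $j$ of the longest gap. Since $\delta_j\ge1/(n+1)$ and $H+2a=1$, the $j$-th factor is at most $C(n+1)$. Take the other $n$ gaps as variables, and insert the factor $e^n\prod_{i\ne j}e^{-n\delta_i}\ge1$. For each of the three values of $e_i$,
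\[
\int_0^1e^{-n\delta}\,\delta^{-H-ae_i}\chi(\delta)^{e_i}\,d\delta\le C\,n^{-a(2-e_i)} .
\]
As $\sum_{i\ne j}(2-e_i)\ge n$, we get $|\mathcal T_n|\le C^nn^{(\Hb-H-a)n}\le C^n$.

By \eqref{eq:series}, multilinearity and $\EE F(B_1)=0$, it follows for small $\lambda$ that $|\mathcal E(\xi)|\le C\lambda^3$ and
\[
\big|\mathcal E(\xi+\lambda b^\omega)-\lambda\mathcal T_1(b^\omega)-\lambda^2\mathcal T_2(b^\omega,b^\omega)\big|\le C\lambda^3 .
\]

\smallskip
\emph{The first two terms.} We compute with $e^{\ii x^d}$ in place of $F$ and take imaginary parts at the end. We use the inequality $\var(U+B_1^d)\ge\frac12\var U-1$. It gives $|T_1(t)|\le Ch^{-a}e^{-(t/h)^{2H}/4}$, so $\mathcal T_1(b^\omega)=O(h^{1-a})\to0$. With $\mathbf v^+=\mathbf v$ and $\mathbf v^-=\bar{\mathbf v}$, and with lower indices for their components,
\[
T_2(s,t)=-\frac{h^{-2a}}4\sum_{\epsilon,\epsilon'=\pm}\mathbf v_d^{\epsilon}\big(\epsilon\,\omega\,\mathbf v_1^{\epsilon'}+\mathbf v_d^{\epsilon'}\big)\,e^{\ii\varpi(\epsilon t+\epsilon's)/h}\,
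e^{-\frac12\var\left(\omega(\epsilon B^1_t+\epsilon'B^1_s)+B^d_1\right)} .
\]
Note that $h^{-2a}\omega=h^{-1}$. Since $\var(B^1_t+B^1_s)\ge t^{2H}$, the terms with $\epsilon=\epsilon'$ contribute $O(h)$ to the integral over $\Delta_2$. In the two other terms, substitute $t=s+hu$. The last exponential is at most $Ce^{-u^{2H}/4}$. It converges to $e^{-(u^{2H}+1)/2}$, because
\[
\omega\,|\cov(B^1_{s+hu}-B^1_s,B^d_1)|\le Ch^{-H}(hu)^{\min(2H,1)}\to0 .
\]
By dominated convergence, and after taking imaginary parts, $\mathcal T_2(b^\omega,b^\omega)\to-c_2$, where
\[
c_2=\frac1{2\sqrt e}\int_0^\infty\mathrm{Im}\big(\mathbf v_d\bar{\mathbf v}_1e^{\ii\varpi u}\big)\,e^{-u^{2H}/2}\,du .
\]
The imaginary part equals $1$ if $d\ge2$ and $\sin u$ if $d=1$. The weight $e^{-u^{2H}/2}$ is strictly decreasing, so $c_2>0$ in both cases.
\end{proof}

We now hide $b^\omega$ behind a small Gaussian drift. Random inputs of this kind are a classical tool for lower bounds on randomised algorithms, see \cite{Heinrich}. Let $\lambda\le\lambda_0$ be small enough that $\lambda^3+\lambda\sup_\omega\|b^\omega\|_{\gamma_*}\le L$. Suppose that some algorithm has bias at most $\lambda^3$ on $\mathcal D$. Let
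\[
\xi=\varsigma\sum_{j\ge1}2^{-j}Z_j\,b^j ,
\]
where the $Z_j$ are independent scalar standard Gaussian variables. This is almost surely a regular drift. Choose $\varsigma>0$ so that $\|\xi\|_\infty\le\lambda^3$ with probability at least $1-\lambda^3$. On this event, $\xi$ and all the $\xi+\lambda b^\omega$ belong to $\mathcal D$.

Answer every query exactly, and regard it as $d$ scalar queries. Choose $n$ so that, on the input $\xi$, the algorithm stops within $n$ scalar queries with probability at least $1-2\lambda^3$. By the transcript we mean all the random draws of the algorithm together with the first $n$ answers, set to $0$ after it stops.

Compare the inputs $\xi$ and $\xi+\lambda b^\omega$. Given the draws and the earlier answers, the next answer is Gaussian, with the same variance for both. The two means differ by a linear combination of the values at $\lambda b^\omega$ of the current and earlier query functionals, with coefficients that do not depend on $\omega$. By \eqref{eq:bomega}, this difference tends to $0$. If the variance vanishes, then on the span of the $b^j$ the current functional is a combination of the earlier ones, and the difference is zero. The likelihood ratio of the two transcripts therefore tends to $1$ almost surely. By Scheff\'e's lemma, their total variation distance tends to $0$.

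Let $\mathsf A_n$ be the output if the algorithm stops within $n$ scalar queries, and $0$ otherwise. It is a bounded function of the transcript, so its means for the two inputs differ by $o(1)$. Also, for large $\omega$, the algorithm stops within $n$ scalar queries on the input $\xi+\lambda b^\omega$ with probability at least $1-3\lambda^3$. By the assumption on the bias and Lemma~\ref{lem:resonance}, the two means are $O(\lambda^3)$ and $-c_2\lambda^2+O(\lambda^3)+o(1)$, with constants depending only on $H$ and $d$. This is a contradiction if $\lambda=\lambda(H,d,L)$ is small enough. The theorem follows with $\varepsilon_0=\lambda^3$. \qed

\section{Examples}\label{sec:examples}

\subsection{Skew fractional Brownian motion}
For $b=\alpha\delta_0$ with $\alpha\in\R^d$, queries are answered by the formula $G_\tau b=\alpha g_\tau$, and $\|b\|_{-d}\le|\alpha|$. With $\gamma=-d$, condition \eqref{eq:H} becomes $H<1/(2d+1)$, and in this range the process is sampled exactly. The scheme of \cite{GHR} is proven to converge for $H\le1/(2d+2)$, with order almost $1/(2d+2)$ below the endpoint and a non-explicit order at the endpoint.

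\subsection{Bounded measurable drifts}
If $b$ is Borel and $|b|\le L$, then $\|b\|_\gamma\le L$ for every $\gamma<0$. So Theorem~\ref{thm:main} applies for all $H\in(0,1)$, in particular to the indicator drifts simulated in \cite{GHR}. Here point values of $b$ are enough. In each toss, replace every $G_\tau b_t(x)$ by $b_t(x+\sqrt\tau Z')$, with a fresh standard Gaussian vector $Z'$ each time. The mean of $\widehat W$ is unchanged because $\WW_n$ is multilinear. The bound $|\widehat W|\le1$ persists because $|b|\le L\tau^{\gamma/2}$ for $\tau\le1$.

\appendix

\section{Covariance estimates for the fractional Brownian motion}\label{app:gauss}

In this appendix all processes are scalar. For $|\alpha|<1/2$ and $u\in L^1(\R)\cap L^2(\R)$, set $|u|_\alpha^2=\int|\hat u(\xi)|^2|\xi|^{2\alpha}d\xi$, with the unitary Fourier transform. The norms $|\cdot|_\alpha$ and $|\cdot|_{-\alpha}$ are dual to each other, and $|u((\cdot-t)/h)|_\alpha=h^{1/2-\alpha}|u|_\alpha$. Let $\nu=1/2-H$. The linear combinations of values of $B$ are the integrals of step functions $u$ supported in $[0,1]$, and the spectral representation of the fBm reads
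\[
\var\int u\,dB=c_H\,|u|_\nu^2 .
\]
For a bounded interval $I$, let $\bar u_I$ be the mean of $u$ over $I$, and let $P_Iu=(u-\bar u_I)\mathbf 1_I$.

\begin{lemma}\label{lem:sobolev}
Let $|\alpha|<1/2$, and let $I_1,\dots,I_n\subset[0,1]$ be intervals with disjoint interiors and lengths $l_1,\dots,l_n$. The following bounds hold, with constants depending only on $\alpha$ in (a) and (b), and only on $H$ in (c).
\begin{enumerate}[label=(\alph*)]
\item $\sum_k|P_{I_k}u|_\alpha^2\le C|u|_\alpha^2$.
\item If $u_k$ is supported in $I_k$ for each $k$, and if $\alpha\ge0$ or all the $u_k$ have integral zero, then $|\sum_ku_k|_\alpha^2\le C\sum_k|u_k|_\alpha^2$.
\item For $a\in\R^n$, $\ \big|\sum_ka_kl_k^{H-1}\mathbf 1_{I_k}\big|_{-\nu}\le Cn^{\Hb-H}|a|\ $ and $\ \big|\sum_ka_kl_k^{\Hb-1}\mathbf 1_{I_k}\big|_{-\nu}\le C|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear for $\alpha=0$. Let $\alpha>0$. Then $|u|_\alpha^2$ is a constant multiple of $\mathcal G_\R(u)$, where $\mathcal G_I(u)=\iint_{I^2}|u(s)-u(t)|^2|s-t|^{-1-2\alpha}\,ds\,dt$. Since $\alpha<1/2$, extension by zero is bounded from the Sobolev space $W^{\alpha,2}(0,1)$ to $W^{\alpha,2}(\R)$, see \cite[Chapter 1, Theorem 11.4]{LM}. Also $\|P_{[0,1]}u\|_{L^2}^2\le\mathcal G_{[0,1]}(u)$. Thus $|P_Iu|_\alpha^2\le C\mathcal G_I(u)$ for $I=[0,1]$, and by scaling for every $I$. Summing over $k$ gives (a). For almost every $(s,t)$, at most two of the differences $u_k(s)-u_k(t)$ are nonzero, which gives (b).

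For $\alpha<0$ we argue by duality, with Schwartz functions $v$ and $v_k$. By the case already treated,
\[
\Big|\sum_k\int v_k\,P_{I_k}u\Big|=\Big|\int u\sum_kP_{I_k}v_k\Big|\le C|u|_\alpha\Big(\sum_k|v_k|_{-\alpha}^2\Big)^{1/2},
\]
which proves (a). If the $u_k$ have integral zero, then
\[
\Big|\int v\sum_ku_k\Big|=\Big|\sum_k\int u_k\,P_{I_k}v\Big|\le C|v|_{-\alpha}\Big(\sum_k|u_k|_\alpha^2\Big)^{1/2},
\]
which proves (b).

If $H\ge1/2$, the two bounds in (c) coincide, and they follow from (b) and $|\mathbf 1_{I_k}|_{-\nu}=Cl_k^{1-H}$. If $H<1/2$, the Hardy--Littlewood--Sobolev inequality gives $|v|_{-\nu}\le C\|v\|_{L^p}$ with $p=1/(1-H)\in(1,2)$. The first function has $L^p$ norm $(\sum_k|a_k|^p)^{1/p}\le n^{1/2-H}|a|$. The second is supported in $[0,1]$, so its $L^p$ norm is at most its $L^2$ norm, which is $|a|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}
Let $I_k=[r_{k-1},r_k]$, and let $u$ be a step function on $[0,1]$. By independence, self-similarity and stationarity of increments,
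\[
\var\int u\,d\Xi=c_0^2\sum_k\Big(c_H\,|P_{I_k}u|_\nu^2+h_k^{2\Hb}\,\bar u_{I_k}^2\Big).
\]
By Lemma~\ref{lem:sobolev}(c), for every $a\in\R^K$,
\[
\sum_ka_kh_k^{\Hb}\bar u_{I_k}=\int u\sum_ka_kh_k^{\Hb-1}\mathbf 1_{I_k}\le C|u|_\nu|a| .
\]
Hence $\sum_kh_k^{2\Hb}\bar u_{I_k}^2\le C|u|_\nu^2$. Together with Lemma~\ref{lem:sobolev}(a), this gives $\var\int u\,d\Xi\le Cc_0^2\var\int u\,dB$. It remains to take $c_0$ small. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}
Let $\phi$ be continuous and piecewise affine on $I=[0,1]$, with $\phi(0)=0$, and extend $\phi'$ by zero. For a step function $u$ on $I$,
\[
\int u\,d\phi=\int(P_Iu)\,\phi'+\bar u_I\,\phi(1),\qquad\var\int u\,dN^\sigma=c_H|P_Iu|_\nu^2+\sigma^2\bar u_I^2 .
\]
Therefore, for $N=N^\sigma$,
\begin{equation}\label{eq:CM}
\|\phi\|_N\le C|\phi'|_{-\nu}+|\phi(1)|/\sigma .
\end{equation}
For $N=B$, the same bound follows from $|\int u\,d\phi|\le|u|_\nu|\phi'|_{-\nu}$.

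For (i), apply \eqref{eq:CM} to $\phi=\sum_ia_i\delta_i^H\phi_i$. Lemma~\ref{lem:sobolev}(c) bounds the first term. For the second, $|\phi(1)|\le|a|(\sum_{i=1}^n\delta_i^{2H})^{1/2}\le n^{\Hb-H}|a|$.

For (ii), let $\psi_i$ be the symmetric tent function of height $1$ on $[s_i-\rho_i/2,s_i+\rho_i/2]$. These intervals have disjoint interiors, $\psi_i'$ has integral zero, and $|\psi_i'|_{-\nu}=C\rho_i^{-H}$. Given $y\in\R^{n+1}$, set $\phi=\sum_{i\le n}y_i\rho_i^{2H}\psi_i$ and $S=\sum_{i\le n}y_i^2\rho_i^{2H}$. Then $\phi(1)=0$, and $\|\phi\|_N^2\le CS$ by \eqref{eq:CM} and Lemma~\ref{lem:sobolev}(b). Hence
\[
S^2=\Big(\sum_{j=1}^{n+1}y_j\phi(s_j)\Big)^2\le CS\ y^\top\Sigma y .
\]
So $y^\top\Sigma y\ge S/C$, which is (ii). \qed

\section{Proof of the Bernoulli factory lemma: Lemma~\ref{lem:coin}}\label{app:coin}

As in \cite{Huber}, we use a random walk with thinning. Let $p=(1+\mu)/2$ and $r=(1-p)/p\le e^{-2\mu}$. For $j\ge0$, set
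\[
\alpha_j=\exp\big(-\mu_-(1-(j+1)^{-1/2})\big).
\]
This sequence decreases from $\alpha_0=1$ and stays above $e^{-\mu_-}$.

Read a first toss, and reject if it is $-1$. Otherwise start a walk at $S_0=1$. At step $j\ge0$, read a toss.
\begin{itemize}[nosep]
\item If it is $-1$, set $S_{j+1}=S_j-1$. If it is $+1$, set $S_{j+1}=S_j+1$ with probability $\alpha_j$, and $S_{j+1}=S_j$ otherwise.
\item If $S_{j+1}=0$, stop and reject. Otherwise, stop and accept with probability $1-(\alpha_{j+1}/\alpha_j)^{S_{j+1}}$.
\end{itemize}

\paragraph{Running time.}
Without stopping, the walk has independent increments in $[-1,1]$, with means
\[
p\alpha_j-(1-p)\ge\mu-p\mu_-\ge\tfrac38\mu_- .
\]
Let $j\ge1$. By Hoeffding's maximal inequality, $S_i\ge\mu_-j/4$ for all $j\le i\le4j$, except on an event of probability at most $e^{-c\mu_-^2j}$. Given such a path, the probability of not accepting at any of the steps $j,\dots,4j-1$ is at most $(\alpha_{4j}/\alpha_j)^{\mu_-j/4}\le e^{-c\mu_-^2\sqrt j}$. Hence $\PP(\mathsf T>4j+1)\le2e^{-c\mu_-^2\sqrt j}$, which gives the stated tail bound.

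\paragraph{Acceptance probability.}
If $\mu=1$, the procedure never rejects, so assume $r>0$. Let $\mathcal M_j=(r/\alpha_j)^{S_j}$ while the walk is running, $\mathcal M_j=1$ after a rejection, and $\mathcal M_j=0$ after an acceptance. Then $0\le\mathcal M_j\le1$. The move at step $j$ preserves the mean of $(r/\alpha_j)^S$, because
\[
(1-p)\frac{\alpha_j}r+p\,\alpha_j\frac r{\alpha_j}+p(1-\alpha_j)=1 .
\]
The probability $(\alpha_{j+1}/\alpha_j)^{S_{j+1}}$ of not accepting compensates exactly for the change from $\alpha_j$ to $\alpha_{j+1}$. So $\mathcal M$ is a bounded martingale. Since the walk stops almost surely, it ends in a rejection with probability $\mathcal M_0=r$. The procedure therefore accepts with probability $p(1-r)=2p-1=\mu$. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} P. Andersson and A. Kohatsu-Higa. Unbiased simulation of stochastic differential equations using parametrix expansions. \emph{Bernoulli} 23 (2017).

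\bibitem{ART} L. Anzeletti, A. Richard and E. Tanr\'e. Regularisation by fractional noise for one-dimensional differential equations with distributional drift. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{BK} V. Bally and A. Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{BR} A. Beskos and G. O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{BJL} J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

\bibitem{BZ} J. Blanchet and F. Zhang. Exact simulation for multivariate It\^o diffusions. \emph{Adv. Appl. Probab.} 52 (2020).

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{BLL} O. Butkovsky, C. Ling and G. Lucertini. Weak approximation rates for SDEs driven by fractional Brownian motion with bounded drift. arXiv:2612.16249.

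\bibitem{BM} O. Butkovsky and L. Mytnik. Weak uniqueness for singular stochastic equations. arXiv:2405.13780.

\bibitem{CC} G. Cannizzaro and K. Chouk. Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential. \emph{Ann. Probab.} 46 (2018).

\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{CCRZ} F. Chen, S. Chewi, A. Rakhlin and M. S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022.

\bibitem{CDN} Y. Chen, J. Dong and H. Ni. $\epsilon$-strong simulation of fractional Brownian motion and related stochastic differential equations. arXiv:1902.07824.

\bibitem{DGI} T. De Angelis, M. Germain and E. Issoglio. A numerical scheme for stochastic differential equations with distributional drift. \emph{Stochastic Process. Appl.} 154 (2022).

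\bibitem{DD} F. Delarue and R. Diel. Rough paths and 1d SDE with a time dependent distributional drift: application to polymers. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem{GG} L. Galeati and M. Gerencs\'er. Solution theory of fractional SDEs in complete subcritical regimes. \emph{Forum Math. Sigma} 13 (2025).

\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo methods. \emph{Acta Numer.} 24 (2015).

\bibitem{GHR} L. Gouden\`ege, E. M. Haress and A. Richard. Numerical approximation of SDEs with fractional noise and distributional drift. arXiv:2302.11455.

\bibitem{Heinrich} S. Heinrich. Lower bounds for the complexity of Monte Carlo function approximation. \emph{J. Complexity} 8 (1992).

\bibitem{HTT} P. Henry-Labord\`ere, X. Tan and N. Touzi. Unbiased simulation of stochastic differential equations. \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{HR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

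\bibitem{Huber} M. Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25 (2016).

\bibitem{KO} M. S. Keane and G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4 (1994).

\bibitem{Lag} Y. Lagelouze. Weak uniqueness for singular SDEs driven by additive fractional noise: the range $H>1/2$ and the time-inhomogeneous setting. arXiv:2612.32226.

\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{NP} \c S. Nacu and Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{Pitt} L. D. Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} 27 (1978).

\bibitem{Score} \emph{Score accuracy and the query complexity of diffusion sampling}. Preprint, arXiv:2612.27482.

\end{thebibliography}

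\end{document}
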